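\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{fact}[tm]{Fact}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newtheorem{ques}[tm]{Question}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\om}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\cut}{\setminus}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\forces}{\Vdash}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\crt}{\mathrm{cr}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\her}{\mathcal{H}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
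\newcommand{\RR}{\mathbb{R}}
\newcommand{\pair}[1]{\ulcorner #1\urcorner}
\newcommand{\dend}{\hfill$\dashv$}

\title{Local mantles which are not models of $\ZF$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assume $\ZFC$. The $\kappa$-mantle is the intersection of all grounds from which the universe is reached by a forcing of size ${<\kappa}$. It is a model of $\ZF$ when $\kappa$ is a strong limit cardinal (Usuba) and when $\kappa=\om_1$ (Lietz), and it has been open whether it is always one. We show that it is not. Let $\theta\geq\aleph_{\om+2}$ be regular in $L$. We construct a cofinality preserving generic extension $M$ of $L$, with $2^{\aleph_0}=\theta$, in which for every cardinal $\kappa\in[\aleph_{\om+2},\theta]$ the $\kappa$-mantle satisfies neither Power Set nor $\Sigma_1$-Separation. The proof has a parallel in the theory of Varsovian models, and uses no large cardinals.
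\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{ground} of a model $M$ of $\ZFC$ is an inner model $U\models\ZFC$ of which $M$ is a set-generic extension. By the theorem of Laver \cite{laver} and Woodin, as refined in \cite{fhr}, the grounds are uniformly definable from parameters, so their intersection, the \emph{mantle}, is a definable class. A basic problem of \cite{fhr} was whether the mantle is an inner model. Usuba \cite{usuba_ddg} solved it by showing that the grounds are downward set-directed, from which it follows that the mantle satisfies $\ZFC$.

The same problem arises locally. Given a cardinal $\kappa$, call $U$ a \emph{${<\kappa}$-ground} iff the forcing leading from $U$ to $M$ can be taken of size ${<\kappa}$. The \emph{$\kappa$-mantle} $\MM_\kappa$ is the intersection of the ${<\kappa}$-grounds. Usuba \cite{usuba_ext} introduced it in order to prove that the mantle is a ground if there is an extendible cardinal. He showed that $\MM_\kappa\models\ZF$ whenever $\kappa$ is a strong limit, and asked whether $\MM_\kappa$ is always a model of $\ZFC$.

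Most of the subsequent work has concerned Choice. Schindler showed that $\MM_\kappa\models\ZFC$ for measurable $\kappa$, and Schlutzenberg obtained fragments of Choice for weakly compact and for inaccessible $\kappa$; see \cite{choice_local} for both. Certain local mantles of canonical models are computed in \cite{vm2} and \cite{local_Lx}, and they satisfy $\ZFC$. Lietz \cite{lietz} showed that Choice can fail in $\MM_\kappa$, with $\kappa$ Mahlo, with $\kappa=\om_1$, and with $\kappa$ the successor of an uncountable regular cardinal. He also proved that $\MM_{\om_1}$ always satisfies $\ZF$. This left the other half of Usuba's question, which is recorded as open for successor cardinals in \cite[\S2]{lietz}: \emph{is $\MM_\kappa$ always a model of $\ZF$?}

We will show that the answer is no. For every regular cardinal $\theta\geq\aleph_{\om+2}$ of $L$ there is a generic extension $M$ of $L$, with the same cofinalities, in which $\MM_\kappa$ fails both Power Set and $\Sigma_1$-Separation for all cardinals $\kappa\in[\aleph_{\om+2},\theta]$ (Theorem \ref{tm:main}). So the failure can occur at successor cardinals and at limit cardinals, and ``strong limit'' cannot be weakened to ``limit'' in Usuba's theorem. Our method does not reach the cardinals $\aleph_2\leq\kappa\leq\aleph_{\om+1}$, and $\GCH$ fails in $M$; see Question \ref{ques}.

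The difficulty is that one has to control \emph{every} small ground, and not only those which come from subproducts of the forcing at hand. Our way of doing this has a parallel in the analysis of the mouse $M_{\mathrm{swsw}}$ by Sargsyan, Schindler and Schlutzenberg \cite[\S4]{vm2}. That model consists of a small initial segment followed by a long tail of extenders, and the tail is used in two ways. Firstly, a small ground can recover the action of the tail on the ordinals, even though it may have lost the initial segment. So whatever is read off from that action lies in all small grounds. Secondly, the tail can be rebuilt over a smaller base, by a P-construction, and this produces new small grounds. Here the tail will be a product of $\theta$ many generics, and the role of the action on the ordinals will be played by a stationary set attached to this product. No inner model theory beyond $L$ is needed.

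In more detail, we add generic sets $x_n\sub\aleph_{2n+2}$, for $n<\om$, and then a tail whose stationary set at $\aleph_{2n+3}$ codes $x_n$. If no essentially new club is added to $\aleph_{2n+3}$, then every small ground sees this stationary set, and therefore contains $x_n$. If instead the stationary set is killed, then the corresponding part of the tail becomes Cohen forcing, and can be rebuilt over a base which omits $x_n$. We kill it exactly for $n\in a$, where $a$ is a Cohen real. Then $a$ is definable over $\MM_\kappa$. But there is a small ground which does not contain $a$.

The ingredients have antecedents. The stationary set is a version of the $\Gamma$-invariant from the theory of almost free groups \cite{em}, and is related to the study of regular subalgebras in \cite{bjz}. The tail is built from the usual forcing for uniformizing a constant colouring of a ladder system; for uniformization see \cite{ds}. The proof of Lemma \ref{lem:dist} follows the method of \cite{as}.

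In \S\ref{sec:tail} we define the invariant, and show under abstract hypotheses how it passes to a ground. The model $M$ is constructed in \S\ref{sec:M}, its small grounds are analyzed in \S\ref{sec:grounds}, and the conclusions are drawn in \S\ref{sec:mantle}.

\subsection{Notation and Background}

\emph{General}: We write $\pair{\alpha,\gamma}$ for the G\"odel pairing of ordinals, and $\her_\chi$ for the collection of sets hereditarily of size ${<\chi}$. Two sets are \emph{almost equal} iff their symmetric difference is finite. For a set $z$ of ordinals, $L[z]$ is as usual; we use the same notation for tuples which are coded by sets of ordinals. A \emph{ladder} to $\delta$ is a cofinal subset of $\delta$ of ordertype $\om$. A set $T\sub\mu$ is \emph{nonreflecting} iff $T\cap\alpha$ is nonstationary in $\alpha$ for every $\alpha<\mu$ of uncountable cofinality.

\emph{Forcing}: We omit checks from names for elements of the ground model. We use the product lemma freely, as well as the fact that if $\mu$ is regular and uncountable, then every club in $\mu$ in a $\mu$-cc extension contains a club of the ground model. We also need the following.

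\begin{fact}\label{fact}\
\begin{enumerate}
\item\label{f:jensen} \textup{(Jensen \cite{jensen})} In $L$, $\GCH$ holds, and for each uncountable cardinal $\nu$ there is a nonreflecting stationary subset of $\nu^+$ consisting of ordinals of cofinality $\om$.
\item\label{f:inter} \textup{(\cite[Lemma 15.43]{jech})} Let $G$ be generic over $W\models\ZFC$ for a complete Boolean algebra $\mathbb B$, and let $N$ be an inner model of $\ZFC$ with $W\sub N\sub W[G]$. Then $N=W[G\cap\mathbb B_0]$ for some complete subalgebra $\mathbb B_0\in W$ of $\mathbb B$.
\item\label{f:cohen} \textup{(\cite[Chapter VII, Exercise C4]{kunen})} The tree $\om^{<\om}$ embeds densely into every countable atomless poset.
\end{enumerate}
\end{fact}

In part \ref{f:inter}, the projection to $\mathbb B_0$ of a dense subset of $\mathbb B$ is dense in $\mathbb B_0$. So if $W$ is a ${<\kappa}$-ground of $W[G]$, then it is one of $N$.

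\section{Invariants of a tail}\label{sec:tail}

This section contains the part of the argument which deals with an arbitrary ground. We first define the invariant, and then list hypotheses \ref{tl:models}--\ref{tl:base} under which a ground can see it.

\begin{dfn}
Let $N\sub N'$ be inner models of $\ZFC$, with $N$ definable from parameters over $N'$. Work in $N'$. Let $\mu$ be regular and uncountable, and $y\sub\mu$. An \emph{$N$-base} for $y$ is a sequence $\vec e=\langle e_\beta\rangle_{\beta<\mu}$ of subsets of $y$, each belonging to $N$, such that every subset of $y$ which belongs to $N$ is contained in some $e_\beta$. Given such an $\vec e$, its \emph{critical set} is
\[ \crt_N(y,\vec e)=\{\delta<\mu\mid \exists e\in N\ [\,e\sub y\cap\delta\text{ and }e\not\sub e_\beta\text{ for all }\beta<\delta\,]\}.\]
A set $T\sub\mu$ is \emph{visible in $N'$ over $N$} iff there are $y\sub\mu$ and an $N$-base $\vec e$ for $y$ such that $T\cap\crt_N(y,\vec e)$ is stationary.\dend
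\end{dfn}

\begin{lem}\label{lem:unique}
The critical sets of any two $N$-bases for $y$ agree on a club.
\end{lem}
\begin{proof}
Given bases $\vec e$ and $\vec e\,'$, choose $f,f':\mu\to\mu$ with $e_\beta\sub e'_{f(\beta)}$ and $e'_\beta\sub e_{f'(\beta)}$. The critical sets agree at every $\delta$ closed under $f$ and $f'$.
\end{proof}

For the rest of the section fix $M,U,U_0,\RR,g$ such that:
\begin{enumerate}[label=\textup{(tl\arabic*)},series=tl]
\item\label{tl:models} $U\sub M$ are transitive proper class models of $\ZFC$, and $U_0=L[u]$ for some set of ordinals $u\in U$,
\item\label{tl:generic} $\RR\in U_0$ is a poset whose underlying set is an ordinal, $g$ is $(U,\RR)$-generic, and $M=U[g]$.
\end{enumerate}
Write $M_0=U_0[g]$. One should think of $M_0$ as a small initial part of $M$, and of the passage from $M_0$ to $M$ as the tail. The point of the next lemma is that $g$ is generic over all of $U$, although the names for elements of $M_0$ lie in $U_0$. Fix an uncountable regular cardinal $\mu$ of $M$.

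\begin{lem}\label{lem:interpolate}
Let $e\sub y\sub\mu$, with $e\in M_0$ and $y\in U$. Then there is $e'\in U_0$ with $e\sub e'\sub y$.
\end{lem}
\begin{proof}
Let $\dot e\in U_0$ be a name for $e$, and let $r\in g$ force $\dot e\sub y$ over $U$. Put
\[ e'=\{\gamma<\mu\mid\exists r'\leq r\ [\,r'\forces\gamma\in\dot e\,]\}.\]
Then $e\sub e'\sub y$. The forcing relation for atomic formulas is absolute between $U_0$ and $U$, so $e'\in U_0$.
\end{proof}

Assume further:
\begin{enumerate}[label=\textup{(tl\arabic*)},resume=tl]
\item\label{tl:cover} every set of ordinals in $M$ of size ${\leq\mu}$ is contained in the range of a constructible function with domain $\mu$,
\item\label{tl:club} every club subset of $\mu$ in $M$ contains a constructible club,
\item\label{tl:base} in $M$, every subset of $\mu$ has an $M_0$-base.
\end{enumerate}
By \ref{tl:club}, a stationary subset of $\mu$ in any inner model of $M$ is stationary in $M$.

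\begin{lem}\label{lem:transfer}
Let $y\in\pow(\mu)\cap U$. Then:
\begin{enumerate}
\item\label{i:same} Every $U_0$-base $\vec e$ for $y$ is an $M_0$-base for $y$, and $\crt_{U_0}(y,\vec e)=\crt_{M_0}(y,\vec e)$.
\item\label{i:exists} There is a $U_0$-base for $y$ in $U$.
\end{enumerate}
\end{lem}
\begin{proof}
Part \ref{i:same}: Apply Lemma \ref{lem:interpolate} to $y$ and to the sets $y\cap\delta$.

Part \ref{i:exists}: Let $I=\{e\in U_0\mid e\sub y\}$, and fix in $U$ an enumeration of $I$ by ordinals. By \ref{tl:base} and Lemma \ref{lem:interpolate}, there is in $M$ a subset of $I$ of size ${\leq\mu}$ which is cofinal in $(I,\sub)$. Cover the indices of its members using \ref{tl:cover}. This gives a $\mu$-sequence in $U$ of elements of $I$ whose range is cofinal in $I$.
\end{proof}

\begin{tm}\label{tm:tail}
Assume \ref{tl:models}--\ref{tl:base}, and let $T\in L$ be a stationary subset of $\mu$.
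\begin{enumerate}
\item\label{i:up} If $T$ is visible in $U$ over $U_0$, then $T$ is visible in $M$ over $M_0$.
\item\label{i:down} Let $\langle A_\delta\rangle_{\delta\in T}\in L$, where $A_\delta$ is a ladder to $\delta$. Suppose that there is $h\in\pow(\mu)\cap M$ such that
\begin{enumerate}
\item $h\cap A_\delta$ is finite for each $\delta\in T$, and
\item\label{i:bounded} every subset of $\mu\cut h$ which belongs to $M_0$ is bounded in $\mu$.
\end{enumerate}
Then $T$ is visible in $U$ over $U_0$.
\end{enumerate}
\end{tm}
\begin{proof}
Part \ref{i:up} follows from Lemma \ref{lem:transfer} and \ref{tl:club}.

Part \ref{i:down}: The set $h$ need not be in $U$, so we use a piece of its name instead. Let $\dot h\in U$ be an $\RR$-name for $h$. For each $\gamma\in h$ choose a condition in $g$ forcing $\gamma\in\dot h$. By \ref{tl:cover} there is a constructible sequence $\langle r_\alpha\rangle_{\alpha<\mu}$ of conditions which includes all of these. Let
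\[ y=\{\pair{\alpha,\gamma}\mid\alpha,\gamma<\mu\text{ and }r_\alpha\not\forces\gamma\in\dot h\},\qquad \Gamma=\{\alpha<\mu\mid r_\alpha\in g\}.\]
So $y\in U$ and $\Gamma\in M_0$. By Lemma \ref{lem:transfer}, fix a $U_0$-base $\vec e\in U$ for $y$.

Suppose that $T\cap\crt_{U_0}(y,\vec e)$ is nonstationary in $U$. By \ref{tl:club} there is a constructible club $D\sub\mu$, disjoint from this set, such that each $\delta\in D$ is closed under pairing and satisfies
\begin{equation}\label{eq:closure}
\forall\gamma\in h\cap\delta\ \exists\alpha\in\Gamma\cap\delta\ [\,r_\alpha\forces\gamma\in\dot h\,].
\end{equation}
Let $\delta\in D\cap T$. The set $A_\delta\cut h$ is cofinite in $A_\delta$, hence constructible, and so
\[ e^\delta=\{\pair{\alpha,\gamma}\mid\alpha\in\Gamma\cap\delta\text{ and }\gamma\in A_\delta\cut h\}\]
belongs to $M_0$. A condition in $g$ forces nothing false about $h$, so $e^\delta\sub y\cap\delta$. By Lemma \ref{lem:transfer}, $\delta\notin\crt_{M_0}(y,\vec e)$. Therefore $e^\delta\sub e_\beta$ for some $\beta<\delta$. Since $T$ is stationary in $M$, Fodor's lemma gives a single $\beta$ such that $e^\delta\sub e_\beta$ for unboundedly many $\delta\in D\cap T$. Let
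\[ w=\{\gamma<\mu\mid\exists\delta\in D\ [\,\gamma<\delta\text{ and }\pair{\alpha,\gamma}\in e_\beta\text{ for all }\alpha\in\Gamma\cap\delta\,]\}.\]
Then $w\in M_0$. It contains $A_\delta\cut h$ for unboundedly many $\delta$, so it is unbounded in $\mu$. Finally, $w\cap h=\emptyset$. For if $\gamma\in h$ and $\gamma<\delta\in D$, then by (\ref{eq:closure}) there is $\alpha\in\Gamma\cap\delta$ with $\pair{\alpha,\gamma}\notin y$, and $e_\beta\sub y$. This contradicts hypothesis \ref{i:bounded}.
\end{proof}

\section{The model $M$}\label{sec:M}

From now on the alephs are those of $L$; we will see that no cardinals are collapsed. Fix an $L$-regular $\theta\geq\aleph_{\om+2}$, and write
\[ \rho=\aleph_\om,\qquad\nu_n=\aleph_{2n+2},\qquad\mu_n=\aleph_{2n+3},\qquad J_n=[\nu_n,\mu_n).\]

\subsection{The ladders}

Work in $L$. By Fact \ref{fact}, for each $n<\om$ we can fix a nonreflecting stationary set $S_n\sub(\nu_n,\mu_n)$ of ordinals of cofinality $\om$. Partition $S_n$ into stationary sets $S_{n,i}$, for $i<\nu_n$. For each $\delta\in S_n$ fix a ladder $A_\delta\sub J_n$ to $\delta$.

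\begin{dfn}
A set $T\sub S_n$ is \emph{free} iff there are pairwise disjoint sets $A'_\delta$, for $\delta\in T$, such that $A'_\delta$ is a cofinite subset of $A_\delta$.\dend
\end{dfn}

\begin{lem}\label{lem:free}\
\begin{enumerate}
\item\label{i:initial} In $L$, $S_n\cap(\alpha+1)$ is free for each $\alpha<\mu_n$.
\item\label{i:all} $S_n$ is free in any outer model which has a club in $\mu_n$ disjoint from $S_n$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\alpha\leq\mu_n$ be a limit ordinal such that $S_n\cap(\gamma+1)$ is free for all $\gamma<\alpha$. Suppose that $C\sub\alpha$ is closed, cofinal and disjoint from $S_n$; we may assume $0\in C$. Each $\delta\in S_n\cap\alpha$ lies strictly between two consecutive elements $\gamma<\gamma'$ of $C$. For the $\delta$ in this interval, use a witness to the freeness of $S_n\cap(\gamma'+1)$, and delete from $A'_\delta$ its finitely many points ${\leq\gamma}$. This shows that $S_n\cap\alpha$ is free. So part \ref{i:all} follows from part \ref{i:initial}.

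Part \ref{i:initial} is by induction on $\alpha$, and only limit stages matter. A set $C$ as above exists: use successor ordinals if $\alpha$ has cofinality $\om$, and nonreflection otherwise. So $S_n\cap\alpha$ is free. If $\alpha\in S_n$, put $A'_\alpha=A_\alpha$, and delete the finite set $A_\alpha\cap\delta$ from $A'_\delta$ for each $\delta\in S_n\cap\alpha$.
\end{proof}

\subsection{The small forcing}

Continue to work in $L$. Let $\Aa_n=2^{<\nu_n}$ be the forcing which adds a Cohen subset of $\nu_n$. Let $\KK_n$ consist of the closed bounded subsets of $\mu_n$ which are disjoint from $S_n$, ordered by end extension. Put $\FF_{2n+2}=\Aa_n$ and $\FF_{2n+3}=\KK_n$, so $\FF_m$ has size $\aleph_m$. Let
\[ \FF=\prod_{2\leq m<\om}\FF_m, \]
with full support. This has size $\aleph_{\om+1}$. We write $\FF_{>m}$, $\FF_{\neq m}$, etc., for the subproducts, and likewise for generics.

\begin{lem}\label{lem:dist}
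For $1\leq m<\om$, $\FF_{>m}$ adds no $\aleph_m$-sequences of ordinals.
\end{lem}
\begin{proof}
Let $\sigma=\aleph_m$, let $\langle D_i\rangle_{i<\sigma}$ be dense open sets, and let $p\in\FF_{>m}$. Fix a large regular $\chi$ and a continuous chain $\langle X_i\rangle_{i\leq\sigma}$ of elementary substructures of $L_\chi$ of size $\sigma$, such that $L_\sigma\sub X_0$, the objects $p,\langle D_i\rangle_{i<\sigma},\FF_{>m}$ belong to $X_0$, and $\langle X_j\rangle_{j\leq i}\in X_{i+1}$ for $i<\sigma$.

Below, $n$ ranges over the integers with $\mu_n>\sigma$. Let $\delta^n_i=\sup(X_i\cap\mu_n)$. The sequence $\langle\delta^n_i\rangle_{i\leq\sigma}$ is continuous and increasing, and $\delta^n_\sigma<\mu_n$ has cofinality $\sigma>\om$. So $\delta^n_\sigma\notin S_n$, and by nonreflection there is a club $E\sub\sigma$ such that $\delta^n_i\notin S_n$ for all $i\in E$ and all $n$. Let $\langle\epsilon_i\rangle_{i\leq\sigma}$ be the increasing enumeration of $E\cup\{\sigma\}$.

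We define a descending sequence $\langle p_i\rangle_{i\leq\sigma}$ with $p_0=p$. Let $p_{i+1}$ be the $<_L$-least extension of $p_i$ in $D_i$ whose $\KK_n$-coordinate has maximum ${>\delta^n_{\epsilon_i}}$, for every $n$. At a limit $i$, take coordinatewise unions, and add the point $\delta^n_{\epsilon_i}$ to the $\KK_n$-coordinate.

We must check that this gives a condition at limits $i$. The Cohen coordinates are sufficiently closed. For $j<i$, the condition $p_{j+1}$ is definable from $\langle X_k\rangle_{k\leq\epsilon_j}$, the set $E\cap(\epsilon_j+1)\in L_\sigma$, and parameters in $X_0$. So it belongs to $X_{\epsilon_{j+1}}$, and the maximum of its $\KK_n$-coordinate lies between $\delta^n_{\epsilon_j}$ and $\delta^n_{\epsilon_{j+1}}$. Hence the union of the $\KK_n$-coordinates has supremum $\delta^n_{\epsilon_i}$, which is not in $S_n$, as required. Now $p_\sigma\leq p$ belongs to every $D_i$.
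\end{proof}

\subsection{The tail forcing}

\begin{dfn}
Let $S\sub\bigcup_nS_n$, in some outer model of $L$. An \emph{$S$-ladder} is a set of the form $\{\xi\}\times A_\delta$, where $\xi<\theta$ and $\delta\in S$. Let $\QQ_S$ be the set of partial functions $q$ from $\theta\times\rho$ to $2$ such that
\begin{enumerate}[label=--]
\item $\dom(q)$ is almost equal to a union of finitely many (possibly zero) $S$-ladders, and
\item $q^{-1}(\{1\})$ is finite,
\end{enumerate}
ordered by reverse inclusion. For $X\sub\theta\times\rho$, let $\QQ_S\rest X$ consist of the conditions with domain contained in $X$.\dend
\end{dfn}

The definition of $\QQ_S$ is absolute, and domains of conditions are countable. Two conditions are compatible iff they agree on their common domain. If $\theta\times\rho$ is partitioned into pieces such that each $S$-ladder is contained, up to a finite set, in one piece, then $\QQ_S$ is isomorphic to the finite support product of its restrictions to the pieces.

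Given a generic filter $G$, let $H$ be the set of points at which $\bigcup G$ takes the value $1$. Then $G$ is the set of conditions contained in the characteristic function of $H$, so we also call $H$ generic. By density, $H$ has finite intersection with each $S$-ladder.

\begin{lem}\label{lem:ccc}
$\QQ_S$ is ccc in every outer model of $L$ which satisfies $\ZFC$ and contains $S$.
\end{lem}
\begin{proof}
Order $\theta\times\rho$ lexicographically. A finite union of sets of ordertype ${<\om^2}$ has ordertype ${<\om^2}$; in particular this bounds the ordertype of the domain of any condition.

Let $\langle q_\alpha\rangle_{\alpha<\om_1}$ be conditions. Thinning out, we may assume that the sets $q_\alpha^{-1}(\{1\})$ form a $\Delta$-system whose petals $t_\alpha=\{t_\alpha^0<\dots<t_\alpha^{k-1}\}$ have a fixed size $k$. The petals are disjoint and the domains countable, so thinning out again, we may assume that whenever $\alpha<\beta$ we have $t_\beta\cap\dom(q_\alpha)=\emptyset$ and $t^l_\alpha<t^l_\beta$ for all $l<k$.

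Let $\beta=\om^2$. For each $l<k$, the set of $\alpha<\beta$ with $t_\alpha^l\in\dom(q_\beta)$ has ordertype ${<\om^2}$. So there is $\alpha<\beta$ with $t_\alpha\cap\dom(q_\beta)=\emptyset$. On their common domain, $q_\alpha$ and $q_\beta$ both take the value $1$ exactly on the root, so they are compatible.
\end{proof}

\subsection{Definition of $M$}

Let $a\sub\om$ be a Cohen real over $L$, and let $F$ be $(L[a],\FF)$-generic. For each $n$, $F$ gives a Cohen subset $x_n$ of $\nu_n$, and a club $C_n\sub\mu_n$ disjoint from $S_n$. Write $\vec x=\langle x_n\rangle_{n<\om}$ and $\vec C=\langle C_n\rangle_{n<\om}$. Let
\[ S=\bigcup_{n<\om}\ \bigcup_{i\in x_n}S_{n,i}, \]
and let $H$ be $(L[a,F],\QQ_S)$-generic.

\begin{dfn}
Let $B=L[a,\vec x,\vec C\rest a]$ and $M=B[H]$. Also write $M^*=L[a,F][H]$.\dend
\end{dfn}

So in forming $M$ we keep $C_n$ only for $n\in a$. Note that $\QQ_S\in B$, so $H$ is $(B,\QQ_S)$-generic. Since $L\sub M\sub M^*$, Fact \ref{fact} shows that $M$ is a set-generic extension of $L$.

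\begin{lem}\label{lem:pres}\
\begin{enumerate}
\item\label{i:cover} Let $1\leq m<\om$ and let $f:\aleph_m\to\OR$ be in $M^*$. Then the range of $f$ is contained in the range of a constructible function with domain $\aleph_m$.
\item\label{i:cof} $L$, $M$ and $M^*$ have the same cofinalities, and $M\models 2^{\aleph_0}=\theta$.
\item\label{i:club} Let $2\leq m<\om$ and let $N$ be a ccc extension of $L[a,F_{\neq m}]$. Then every club subset of $\aleph_m$ in $N$ contains a constructible club.
\end{enumerate}
\end{lem}
\begin{proof}
Part \ref{i:cover}: $M^*$ arises from $L[F_{>m}]$ by a forcing of size ${\leq\aleph_m}$ followed by a ccc forcing. So the range of $f$ is contained in the range of a function in $L[F_{>m}]$ with domain $\aleph_m$. This function is constructible, by Lemma \ref{lem:dist}.

Part \ref{i:cof}: $\aleph_1$ is preserved in $M^*$ by Lemma \ref{lem:dist} for $m=1$ and Lemma \ref{lem:ccc}. Suppose that an $L$-regular $\tau$ with $\aleph_1<\tau\leq\aleph_{\om+1}$ had smaller cofinality in $M^*$. Then there would be a cofinal map from some $\aleph_m<\tau$ into $\tau$, with $1\leq m<\om$, contradicting part \ref{i:cover}. Larger regular cardinals are preserved because $\FF$ has size $\aleph_{\om+1}$ and the other steps are ccc.

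In $L$ we have $\theta^{\aleph_{\om+1}}=\theta$, so $\theta^{\aleph_0}=\theta$ in $L[a,F]$. As $\QQ_S$ is ccc and of size $\theta$, $M^*$ has at most $\theta$ reals. By density, the reals $\{k<\om\mid(\xi,k)\in H\}$, for $\xi<\theta$, are distinct.

Part \ref{i:club}: $N$ arises from $L[F_{>m}]$ by a forcing of size ${<\aleph_m}$ followed by a ccc forcing. So the given club contains a club in $L[F_{>m}]$, which is constructible by Lemma \ref{lem:dist}.
\end{proof}

\section{The small grounds of $M$}\label{sec:grounds}

We first exhibit the grounds which bound the $\kappa$-mantle from above. We then turn to an arbitrary ${<\theta}$-ground.

\subsection{A ground which omits $a$}

\begin{lem}\label{lem:W}
$W=L[\vec x][H]$ is a ${<\aleph_{\om+2}}$-ground of $M$, and $a\notin W$.
\end{lem}
\begin{proof}
We have $\QQ_S\in L[\vec x]$, and $H$ is generic over $L[\vec x][a,\vec C]$. So by the product lemma, $(a,\vec C)$ is generic over $W$ for the product of Cohen forcing with $(\prod_n\KK_n)^L$. Thus $a\notin W$, and $M^*=W[a,\vec C]$ is an extension of $W$ by a forcing of size $\aleph_{\om+1}$. Since $W\sub M\sub M^*$, the lemma follows from Fact \ref{fact} and the comment after it.
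\end{proof}

\subsection{Rebuilding the tail over a smaller base}

\begin{lem}\label{lem:Un}
Let $n\in a$. Then there is a ground $U_n$ of $M$, via the forcing $\Aa_n$, in which every club subset of $\nu_n$ contains a constructible club.
\end{lem}
\begin{proof}
Let $X=\theta\times J_n$, and let $\QQ^-$ be the restriction of $\QQ_S$ to the complement of $X$. So $\QQ_S\cong\QQ^-\times(\QQ_S\rest X)$, and $\QQ^-$ depends only on $\langle x_k\rangle_{k\neq n}$. We will replace the second factor with a constructible forcing.

Work in $B$. Since $n\in a$, we have $C_n\in B$. So $S_n$ is free by Lemma \ref{lem:free}; let $\langle A'_\delta\rangle_{\delta\in S_n}$ witness this. Partition $X$ into \emph{cells}: the sets $\{\xi\}\times A'_\delta$ for $\xi<\theta$ and $\delta\in S\cap S_n$, and the singletons of the remaining points. Group the cells into $\theta$ many pieces, each the union of $\aleph_0$ many cells. Each $S$-ladder in $X$ is almost equal to a cell. So $\QQ_S\rest X$ is the finite support product of the posets $\QQ_S\rest Y$, where $Y$ ranges over the pieces. Each $\QQ_S\rest Y$ is countable. It is also atomless, because the domain of a condition meets only finitely many cells.

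Let $\CC\in L$ be the finite support product of $\theta$ copies of $\om^{<\om}$. By Fact \ref{fact}, there is in $B$ a dense embedding of $\CC$ into $\QQ_S\rest X$. Using it, $H$ translates to a filter $H'$ which is $(L[a,F],\QQ^-\times\CC)$-generic, with $M=B[H']$.

Now let $B_n=L[a,\langle x_k\rangle_{k\neq n},\vec C\rest a]$ and $U_n=B_n[H']$. The set $x_n$ is $(B_n,\Aa_n)$-generic, $B=B_n[x_n]$, and $\QQ^-\times\CC\in B_n$. So by the product lemma, $x_n$ is $(U_n,\Aa_n)$-generic and $M=U_n[x_n]$.

Finally, $U_n\sub L[a,F_{\neq 2n+2}][H']$. The forcing $\QQ^-\times\CC$ is ccc in $L[a,F]$, being equivalent there to $\QQ_S$, and hence it is ccc in $L[a,F_{\neq 2n+2}]$. So Lemma \ref{lem:pres}(\ref{i:club}) applies.
\end{proof}

\subsection{The base of an arbitrary small ground}

For $\eta<\theta$ write $M_\eta=B[H\cap(\eta\times\rho)]$ and $\QQ^\eta=\QQ_S\rest([\eta,\theta)\times\rho)$. So $M$ is a $\QQ^\eta$-generic extension of $M_\eta$, and $\QQ^\eta$ is ccc in $M_\eta$. These models will play the role of the model $M_0$ of \S\ref{sec:tail}.

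\begin{lem}\label{lem:base}
Let $U$ be a ${<\theta}$-ground of $M$. Then there are $U_0,\RR,g$ satisfying \ref{tl:models} and \ref{tl:generic}, and $\eta<\theta$, such that $U_0[g]=M_\eta$.
\end{lem}
\begin{proof}
Let $M=U[g]$, where $g$ is $(U,\RR)$-generic and the underlying set of $\RR$ is an ordinal $\lambda<\theta$. Let $z\sub\rho$ code $(a,\vec x,\vec C\rest a)$, so that $B=L[z]$. Choose $\RR$-names $\dot z,\dot H\in U$ for $z$ and $H$, and define in $U$
\begin{align*}
K^-&=\{(r,\gamma)\in\lambda\times\rho\mid r\forces\gamma\in\dot z\},\\
K&=\{(r,\xi,\gamma)\in\lambda\times\theta\times\rho\mid r\forces(\xi,\gamma)\in\dot H\}.
\end{align*}
Write $K_\eta=K\cap(\lambda\times\eta\times\rho)$.

The four sets ${\leq_\RR}$, $g$, $K^-$, $K$ belong to $B[H]$. Fix $\QQ_S$-names for them in $B$, and for each potential element of each of them, fix in $B$ a maximal antichain deciding its membership. These antichains are countable, and $\theta$ is regular and larger than $\lambda$ and $\rho$. So by closing off in $\om$ steps, we find $\eta<\theta$ such that all the antichains for ${\leq_\RR}$, $g$, $K^-$ and $K_\eta$ consist of conditions with domain contained in $\eta\times\rho$. Then these four sets belong to $M_\eta$.

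Let $U_0=L[\RR,K^-,K_\eta]\sub U$. We have just seen that $U_0[g]\sub M_\eta$. Conversely, $z$ is computed from $K^-$ and $g$, and $H\cap(\eta\times\rho)$ is computed from $K_\eta$ and $g$.
\end{proof}

\subsection{The critical sets of $M$}

\begin{lem}\label{lem:critical}
Let $n<\om$, $\eta<\theta$ and $y\in\pow(\mu_n)\cap M$. Then in $M$ there are an $M_\eta$-base $\vec e$ for $y$ and a club $D\sub\mu_n$ such that $D\cap\crt_{M_\eta}(y,\vec e)\sub S$.
\end{lem}
\begin{proof}
Write $\mu=\mu_n$. Let $G\sub\QQ^\eta$ be the generic filter given by $H$, and let $\dot y\in M_\eta$ be a name for $y$.

Work in $M_\eta$. For $\gamma<\mu$, let $E_\gamma$ be an antichain which is maximal among those consisting of conditions forcing $\gamma\notin\dot y$. For $q\in\QQ^\eta$ let
\[ e(q)=\{\gamma<\mu\mid q\forces\gamma\in\dot y\}.\]
So $\gamma\in e(q)$ iff $q$ is incompatible with every member of $E_\gamma$. Let $Z$ be the union of the domains of all conditions in $\bigcup_{\gamma<\mu}E_\gamma$. Each $E_\gamma$ is countable, so $|Z|\leq\mu$.

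Fix a large regular $\chi$. Call $X\prec\her_\chi$ \emph{suitable} iff $X$ contains the parameters
\[ \mu,\quad\QQ^\eta,\quad S,\quad\langle E_\gamma\rangle_{\gamma<\mu},\quad\langle S_k\rangle_{k<\om},\quad\langle A_\delta\mid\delta\in\textstyle\bigcup_kS_k\rangle, \]
and $X\cap\mu$ is an ordinal which is not in $S$. We allow $X\cap\mu=\mu$.

\begin{clm}\label{clm:ladder}
Let $X$ be suitable. Then every $S$-ladder which has infinite intersection with $Z\cap X$ is an element of $X$.
\end{clm}
\begin{proof}
Let the ladder be $\{\xi\}\times A_\epsilon$, where $\epsilon\in S\cap S_k$. Then $\xi\in X$ and $A_\epsilon\cap X$ is infinite, hence cofinal in $\epsilon$. It suffices to see that $\epsilon\in X$.

If $k\leq n$, then $\epsilon\leq X\cap\mu$. Equality is impossible since $\epsilon\in S$, so $\epsilon\in X$.

Suppose $k>n$. Let $\alpha$ be the supremum of the ordinals $\gamma<\mu_k$ which occur as second coordinates of points of $Z$. Since $|Z|\leq\mu<\mu_k$, we have $\alpha<\mu_k$. Also $\alpha\in X$ and $\epsilon\leq\alpha$. By Lemma \ref{lem:free} and elementarity, $X$ contains a sequence $\langle A'_\delta\rangle$ witnessing that $S_k\cap(\alpha+1)$ is free. Pick $\gamma\in A'_\epsilon\cap X$. Then $\epsilon$ is the unique $\delta$ with $\gamma\in A'_\delta$, so $\epsilon\in X$.
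\end{proof}

\begin{clm}\label{clm:reduce}
Let $X$ be suitable and $q\in\QQ^\eta$. Then there is $\bar q\in\QQ^\eta\cap X$ such that $\bar q\sub q$ and $e(q)\cap X\sub e(\bar q)$.
\end{clm}
\begin{proof}
The domain of $q$ is almost equal to the union of finitely many $S$-ladders. Let $Y$ be the union of those among them which are elements of $X$, and let
\[ \bar q=q\rest(Y\cup(Z\cap X)).\]
By Claim \ref{clm:ladder}, $\dom(\bar q)$ is almost equal to $Y$, so $\bar q$ is a condition. As $Y\in X$ is countable, both $Y$ and $\dom(\bar q)$ are subsets of $X$. So $\bar q$ is determined by $Y$ and finitely many elements of $X$, and $\bar q\in X$.

Let $\gamma\in e(q)\cap X$ and $p\in E_\gamma$. By countability, $p\in X$ and $\dom(p)\sub Z\cap X$. Since $p$ and $q$ disagree at some point of $\dom(p)$, so do $p$ and $\bar q$. Hence $\gamma\in e(\bar q)$.
\end{proof}

Still in $M_\eta$, fix a continuous increasing chain $\langle X_\beta\rangle_{\beta<\mu}$ of elementary substructures of $\her_\chi$ of size ${<\mu}$, which contain the parameters above and satisfy $\beta\sub X_\beta$. Its union $X_\mu$ is suitable.

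Now work in $M$. Enumerate $G\cap X_\mu$ as $\langle q_\beta\rangle_{\beta<\mu}$, and put $e_\beta=e(q_\beta)$. So $e_\beta\in M_\eta$ and $e_\beta\sub y$. Let $D$ be a club of ordinals $\delta<\mu$ such that
\[ X_\delta\cap\mu=\delta\quad\text{and}\quad G\cap X_\delta\sub\{q_\beta\mid\beta<\delta\}.\]
Let $e\in M_\eta$ with $e\sub y$. Some $q\in G$ forces $e\sub\dot y$, so $e\sub e(q)$. Every condition contained in $q$ belongs to $G$. So Claim \ref{clm:reduce} for $X_\mu$ gives $e\sub e_\beta$ for some $\beta<\mu$. Thus $\vec e$ is an $M_\eta$-base for $y$. If moreover $e\sub\delta$, where $\delta\in D\cut S$, then $X_\delta$ is suitable, and Claim \ref{clm:reduce} for $X_\delta$ gives such a $\beta$ below $\delta$. So no $\delta\in D\cut S$ is critical.
\end{proof}

\subsection{Recovering $x_n$}

\begin{tm}\label{tm:recover}
Let $n\in\om\cut a$. Then $x_n$ belongs to every ${<\theta}$-ground of $M$.
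\end{tm}
\begin{proof}
Let $U$ be such a ground, and let $U_0,\RR,g,\eta$ be given by Lemma \ref{lem:base}. We apply \S\ref{sec:tail} with $\mu=\mu_n$ and with $U_0[g]=M_\eta$ as the initial part. Hypothesis \ref{tl:cover} holds by Lemma \ref{lem:pres}(\ref{i:cover}), and \ref{tl:base} by Lemma \ref{lem:critical}. Since $n\notin a$, we have $M\sub L[a,F_{\neq 2n+3}][H]$, so \ref{tl:club} holds by Lemmas \ref{lem:ccc} and \ref{lem:pres}(\ref{i:club}). We claim that
\[ x_n=\{i<\nu_n\mid S_{n,i}\text{ is visible in }U\text{ over }U_0\}.\]
The right side is computed in $U$, so this suffices.

Suppose $i\notin x_n$. Then $S_{n,i}\cap S=\emptyset$. By Lemmas \ref{lem:critical} and \ref{lem:unique}, $S_{n,i}$ is not visible in $M$ over $M_\eta$. By Theorem \ref{tm:tail}(\ref{i:up}), it is not visible in $U$ over $U_0$.

Suppose $i\in x_n$, so $S_{n,i}\sub S$. Let $h=\{\gamma<\mu\mid(\eta,\gamma)\in H\}$. Then $h\cap A_\delta$ is finite for each $\delta\in S_{n,i}$. Let $w\in M_\eta$ with $w\sub\mu\cut h$, and let $q\in\QQ^\eta$ force that $w$ is disjoint from $h$. Any point outside $\dom(q)$ can be given the value $1$, so $\{\eta\}\times w\sub\dom(q)$. Hence $w$ is countable, and so bounded in $\mu$. By Theorem \ref{tm:tail}(\ref{i:down}), $S_{n,i}$ is visible in $U$ over $U_0$.
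\end{proof}

\section{The $\kappa$-mantle of $M$}\label{sec:mantle}

\begin{tm}\label{tm:main}
Let $\theta\geq\aleph_{\om+2}$ be regular in $L$, and let $M$ be the set-generic extension of $L$ defined in \S\ref{sec:M}. Then $M$ has the same cofinalities as $L$, and $M\models2^{\aleph_0}=\theta$. Let $\kappa$ be any cardinal with $\aleph_{\om+2}\leq\kappa\leq\theta$. Then:
\begin{enumerate}
\item\label{i:sep} Some subset of $\om$ is $\Sigma_1$-definable over $\MM_\kappa^M$ from a constructible parameter, but is not an element of $\MM_\kappa^M$.
\item\label{i:pow} $\MM_\kappa^M\models$ ``the power set of $\aleph_\om$ does not exist''.
\end{enumerate}
In particular, $\MM_\kappa^M$ is not a model of $\ZF$.
\end{tm}
\begin{proof}
The assertions about $M$ are Lemma \ref{lem:pres}(\ref{i:cof}). Write $\MM_\kappa=\MM_\kappa^M$. This class is transitive and contains $L$. Let $\varphi(c,n)$ say that $c$ is a club subset of $\nu_n$ which contains no constructible club. This is $\Sigma_0$ in the parameter $\langle(\nu_n,\pow(\nu_n)\cap L)\rangle_{n<\om}\in L$. We claim that for all $n<\om$,
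\begin{equation}\label{eq:a}
n\notin a\iff\exists c\in\MM_\kappa\ \varphi(c,n).
\end{equation}

Suppose $n\in a$. The model $U_n$ of Lemma \ref{lem:Un} is a ${<\kappa}$-ground, so $\MM_\kappa\sub U_n$, and no $c\in U_n$ satisfies $\varphi(c,n)$.

Suppose $n\notin a$, and let $c$ be the set of limit points of $x_n$ below $\nu_n$. By Theorem \ref{tm:recover}, every ${<\kappa}$-ground contains $x_n$, and hence $c$. So $c\in\MM_\kappa$. Since $x_n$ is unbounded in $\nu_n$, $c$ is club. Given a constructible club $D\sub\nu_n$, any condition in $\Aa_n$ can be extended by zeros past a point of $D$ above its length, and that point is then not in $c$. So by genericity $D\not\sub c$. This proves (\ref{eq:a}).

Now let $W$ be as in Lemma \ref{lem:W}. So $\MM_\kappa\sub W$ and $\om\cut a\notin W$. By (\ref{eq:a}), the set $\om\cut a$ witnesses part \ref{i:sep}. For part \ref{i:pow}, suppose that $Y\in\MM_\kappa$ contains all subsets of $\aleph_\om$ which lie in $\MM_\kappa$. Then $Y\in W$ and $Y\sub\MM_\kappa$, so by (\ref{eq:a}),
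\[ \om\cut a=\{n<\om\mid\exists c\in Y\ \varphi(c,n)\}\in W, \]
a contradiction.
\end{proof}

Note that part \ref{i:sep} is optimal in complexity, since any intersection of inner models satisfies $\Sigma_0$-Separation.

\begin{cor}\
\begin{enumerate}
\item\label{i:any} For every cardinal $\kappa\geq\aleph_{\om+2}$ of $L$ there is a cofinality preserving set-generic extension of $L$ whose $\kappa$-mantle is not a model of $\ZF$. So relative to $\ZFC$, it is consistent that $\MM_\kappa\not\models\ZF$ for a successor cardinal $\kappa$, and for a singular cardinal $\kappa$. Relative to an inaccessible cardinal, it is consistent for a weakly inaccessible $\kappa$.
\item\label{i:change} Forcing of size ${<\kappa}$ can change the $\kappa$-mantle.
\end{enumerate}
\end{cor}
\begin{proof}
For part \ref{i:any}, take $\theta\geq\kappa$. For part \ref{i:change}, the $\kappa$-mantle of $W$ is definable over $W$, whereas by (\ref{eq:a}) the $\kappa$-mantle of $M$ is not.
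\end{proof}

Adding $C_n$ destroys \ref{tl:club} at $\mu_n$, so the construction needs a new cardinal for each $n$. This is why the forcing from $W$ to $M$ has size $\aleph_{\om+1}$, and it leaves the following open.

\begin{ques}\label{ques}
Can $\MM_\kappa$ fail to satisfy $\ZF$ for some $\kappa$ with $\aleph_2\leq\kappa\leq\aleph_{\om+1}$? Can it fail for any $\kappa$ under $\GCH$?
\end{ques}

\end{document}
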